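# Bruhat Order in Weighted Toda Flows on Partial Flag Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernyakov, Sharygin and Sorin proved that two singular points of the full symmetric Toda lattice on a partial flag space are joined by a trajectory exactly when they are comparable in the Bruhat order. We extend this theorem to flows in which the entries of the Toda generator carry positive weights, possibly depending on the matrix. For all weights and all spectra, comparable points are joined by a transversal family of trajectories whose dimension is the difference of lengths. We prove the converse under an explicit inequality on the weights, and we classify the eigenvalue multiplicities for which it always holds. The results apply to Brockett's double bracket flow. Its connections are exactly the Bruhat relations for one open set of parameters. For matrices of size at least 21 there is another open set on which it joins incomparable points and is not Morse–Smale.

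## 1 Introduction

### 1.1 Toda system and its weighted versions

This paper concerns equations of the form

$$\dot L=[B,L],\qquad B_{ij}=-B_{ji}=c_{ij}(L)\,L_{ij}\quad(i<j),\qquad B_{ii}=0. \tag{1.1}$$

Here $L$ is a real symmetric $n\times n$ matrix, and the *weights* $c_{ij}$, $i<j$, are smooth positive functions. The spectrum is preserved, so (1.1) defines a flow on a real partial flag space. Constant weights give the scaled Toda-like flows of Chu [6].

Two members of the family are classical. The weights $c_{ij}=1$ give the full symmetric Toda lattice. The weights $c_{ij}=\nu_i-\nu_j$ give Brockett's flow [2]:

$$\dot L=[L,[L,N]],\qquad N=\operatorname{diag}(\nu_1,\dots,\nu_n),\qquad \nu_1>\dots>\nu_n. \tag{1.2}$$

For the Toda lattice, Chernyakov, Sharygin and Sorin showed that the connections between singular points are given by the Bruhat order. They treated simple spectra in [3] and arbitrary spectra in [4]. The first result was extended to split Lie algebras in [5]. Martínez Torres and Tomei treated the full flags of all noncompact real semisimple Lie algebras [12], and recently linearized the flow on symmetric matrices with arbitrary spectrum [13]. Closely related results on linearly induced flows appear in [7, 9, 16].

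These works use the explicit solution of the flow, or the fact that its stable and unstable manifolds are Schubert cells. Neither tool is available for general weights. The singular points of (1.2) and their indices are well known (see [2] and the recent account [18]), but we know of no earlier general description of its connections.

### 1.2 Outline of the paper

We ask how much of the main theorem of [4] survives a change of weights. The answer is Theorem 4.6.

First, the existence of connections survives in full. For all weights and spectra, Bruhat comparable points are joined by trajectories along which the stable and unstable manifolds meet transversally. These trajectories fill a manifold of the same dimension as in the Toda case.

Second, there are no other connections if the weights satisfy an explicit inequality. It holds for all weights of the form $c_{ij}=d_j(L)$ or $c_{ij}=d_i(L)$, in particular for the Toda lattice. It also holds for (1.2) when the gaps of $N$ grow fast enough.

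Third, the weights need no restriction if at most one eigenvalue, counted with multiplicity, lies strictly between the extreme ones. For every other list of multiplicities we construct a connection between incomparable points.

Such connections occur even for Brockett's flow. As a consequence, for $n\ge21$ that flow fails to be Morse–Smale on an open set of parameters (Corollary 4.7).

Section 2 recalls the combinatorics, and Section 3 collects the dynamical tools. Section 4 works out three examples and then proves the main theorem. Section 5 discusses what remains open.

### 1.3 Notation and assumptions

We write $\Lambda$ for a non-scalar diagonal matrix of eigenvalues. The list of its multiplicities, in increasing order of the eigenvalues, is $I$. The symmetric matrices with this spectrum form a compact manifold $\mathcal O\cong\mathrm{Fl}_I(\mathbb R)$. An eigenvalue is *inner* if it differs from the smallest and the largest one. Inner eigenvalues are always counted with multiplicity.

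We put $c_{ji}=-c_{ij}$ and $c_{ii}=0$, so that $B_{ij}=c_{ij}L_{ij}$ for all $i,j$. Stable and unstable manifolds are denoted by $W^s$ and $W^u$. Angle brackets denote linear spans, and a dot denotes the scalar product.

## 2 Bruhat order on multiset permutations

Let $v=(v_1,\dots,v_n)$ be a rearrangement of the eigenvalues. We identify it with the matrix $D_v=\operatorname{diag}(v_1,\dots,v_n)$ and put

$$l(v)=\#\{i<j: v_i>v_j\},\qquad r_v[k,\mu]=\#\{i\le k: v_i>\mu\}.$$

**Definition 2.1.** We write $v\preceq w$ if $r_v[k,\mu]\le r_w[k,\mu]$ for all $k$ and $\mu$. We write $v\prec w$ if in addition $v\ne w$.

It suffices to test the midpoints $\mu$ of the gaps in the spectrum. This is the Bruhat order on a parabolic quotient of $S_n$. It is graded by $l$, and its covering relations are transpositions; see [1, Theorems 2.1.5 and 2.5.5] and [4, Section 2.3].

Suppose that $i<j$ and $v_i<v_j$. Exchanging these two entries increases the length by

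$$1+2\,\#\{i<k<j: v_i<v_k<v_j\}+\#\{i<k<j: v_k\in\{v_i,v_j\}\}.$$

This gives the following description of covers.

**Lemma 2.2.** *If $w$ covers $v$, then $w$ is obtained from $v$ by exchanging entries $v_i<v_j$, $i<j$, such that $v_k\notin[v_i,v_j]$ whenever $i<k<j$.*

## 3 Weighted flows on partial flag spaces

### 3.1 Singular points

Put $T_k(L)=L_{11}+\dots+L_{kk}$. Equation (1.1) gives $\dot L_{ii}=2\sum_jc_{ij}L_{ij}^2$, and therefore

$$\dot T_k=2\sum_{i\le k<j}c_{ij}L_{ij}^2\ \ge 0. \tag{3.1}$$

Thus $F=\sum_{k<n}T_k$ increases strictly away from the diagonal matrices.

In fact, write $L=\Psi\Lambda\Psi^T$. The lifted flow $\dot\Psi=B\Psi$ on $\mathrm O(n)$ is the gradient flow of $F$ for the metric $\sum_{i<j}2(j-i)c_{ij}^{-1}\theta_{ij}^2$, where $\theta=d\Psi\,\Psi^{-1}$. So changing the weights amounts to changing the metric.

**Proposition 3.1.** *Every trajectory of (1.1) converges to diagonal matrices as $t\to\pm\infty$. Each $D_v$ is a hyperbolic singular point on $\mathcal O$, and $\dim W^s(v)=l(v)$.*

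*Proof.* By (3.1), each limit set consists of diagonal matrices. It is connected, so it is a single point. The entries $L_{ij}$ with $i<j$ and $v_i\ne v_j$ are local coordinates at $D_v$. In these coordinates the linearized equation is

$$\dot L_{ij}=c_{ij}(D_v)(v_j-v_i)L_{ij}. \tag{3.2}$$

The stable directions therefore correspond to the inversions of $v$. ∎

**Definition 3.2.** A trajectory *goes from $v$ to $w$* if its limits at $-\infty$ and $+\infty$ are $D_v$ and $D_w$. It is *regular* if $W^u(v)$ and $W^s(w)$ are transversal along it.

The flow is Morse–Smale exactly when all its trajectories are regular. We shall also use the fact that a matrix which is block diagonal for some partition of the indices remains so under (1.1).

### 3.2 Manifolds of singular points and their perturbations

Let $X$ be a smooth vector field on a compact manifold, and let $Z$ be a closed submanifold of zeros of $X$. Assume that $Z$ is *normally hyperbolic*: the linearization of $X$ on the normal spaces has no eigenvalues on the imaginary axis. Taking limits at $-\infty$ and $+\infty$ then defines smooth submersions

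$$\alpha\colon W^u(Z)\to Z,\qquad \omega\colon W^s(Z)\to Z.$$

We use the persistence theorems [10, Theorem 4.1] and [8, Theorem 9.1] in the following form.

**Proposition 3.3.** *Each point of $W^u(Z)$ has a neighborhood $O\subset W^u(Z)$ with the following properties.*

*(a) Fix a neighborhood of $Z$. For every field $X'$ sufficiently $C^1$-close to $X$ there is a submanifold whose $X'$-trajectories stay in that neighborhood for all large negative times. It tends to $O$ in $C^1$ as $X'\to X$.*

*(b) Let $Y$ be a smooth field tangent to $Z$. For small $\varepsilon>0$ there are embeddings $\Phi_\varepsilon$ of $O$, tending to the inclusion in $C^1$. The $(X+\varepsilon Y)$-trajectory of $\Phi_\varepsilon(x)$ has the same limit set at $-\infty$ as the $Y$-trajectory of $\alpha(x)$.*

*The same statements hold for $W^s(Z)$, $\omega$ and $+\infty$.*

Part (b) expresses the smooth dependence of the strong unstable fibres on the base point and on $\varepsilon$. In that situation $Z$ itself remains invariant.

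## 4 The asymptotic behavior

The first example below supplies the transversality needed for the existence of connections. The other two produce connections outside the Bruhat order.

### 4.1 Example 1: rotations in a coordinate plane

Let $w$ cover $v$, and take $i<j$ as in Lemma 2.2. Let $\Psi(t)$ act on the coordinates $i,j$ by

$$R=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}$$

and fix the others. Then $L=\Psi D_v\Psi^T$ solves (1.1), with $\dot\Psi=B\Psi$, provided that

$$\dot\phi=c_{ij}(L)(v_j-v_i)\sin\phi\cos\phi.$$

A solution with $0<\phi<\pi/2$ goes from $v$ to $w$.

**Proposition 4.1.** *This trajectory is regular for every choice of weights.*

*Proof.* We have $\dim W^u(v)+\dim W^s(w)=\dim\mathcal O+1$. It is therefore enough to show that every solution $\delta L$ of the variational equation on $\mathcal O$ which tends to zero at both ends is tangent to the trajectory.

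Put $Z=\Psi^T\delta L\,\Psi$. Tangency to $\mathcal O$ means that $Z_{pq}=0$ whenever $v_p=v_q$. The variational equation becomes

$$\dot Z=[\Psi^T\delta B\,\Psi,D_v].$$

For $p\ne q$ and $\{p,q\}\ne\{i,j\}$, the entry $L_{pq}$ vanishes along the trajectory. For these pairs $\delta B_{pq}=c_{pq}\,\delta L_{pq}$.

If $p,q\notin\{i,j\}$, then $\dot Z_{pq}=c_{pq}(v_q-v_p)Z_{pq}$. Hence $|Z_{pq}|$ is monotone, and so it vanishes.

For $k\notin\{i,j\}$, the vector $z=(Z_{ik},Z_{jk})^T$ satisfies

$$\dot z=\Delta R^TGR\,z,\qquad \Delta=\operatorname{diag}(v_k-v_i,\,v_k-v_j),\qquad G=\operatorname{diag}(c_{ik},c_{jk}). \tag{4.1}$$

It lies in the range of $\Delta$.

*Suppose that $k<i$ or $k>j$.* Then $G$ is definite. With $\Delta^+$ denoting the pseudoinverse,

$$\frac{d}{dt}\,z^T\Delta^+z=2(Rz)^TG(Rz).$$

The function $z^T\Delta^+z$ is thus monotone, and it tends to zero at both ends. Its derivative must vanish, so $z=0$.

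*Suppose that $i<k<j$.* Now $c_{ik}>0>c_{jk}$, and $\Delta$ is definite by Lemma 2.2. The off-diagonal entry of $R^TGR$ is

$$(c_{ik}-c_{jk})\sin\phi\cos\phi>0.$$

After changing the sign of $z_2$ if necessary, both off-diagonal coefficients of (4.1) are positive at all times. At either end, one diagonal coefficient has a positive limit and the other has a negative limit.

Assume $z(0)\ne0$. If $z_1(0)z_2(0)\ge0$, we may take both coordinates nonnegative. Then both are positive for $t>0$. The coordinate whose diagonal coefficient has a positive limit at $+\infty$ is eventually increasing, so it does not tend to zero.

If $z_1(0)z_2(0)<0$, consider $(z_1(-t),-z_2(-t))$. Its equation again has positive off-diagonal coefficients, and its diagonal coefficients have changed sign. The same argument gives a contradiction. Hence $z=0$.

Only the entry $Z_{ij}=Z_{ji}$ remains, and it spans the tangent line to the trajectory. ∎

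### 4.2 Example 2: matrices of size four

**Proposition 4.2.** *Let $\lambda_1<\lambda_2\le\lambda_3<\lambda_4$ be sufficiently close to $(-1,0,0,0)$. Then there are weights, depending only on $L_{11}$, and a trajectory from some $v$ to some $w$ such that $\lambda_4\in\{v_1,v_2\}$ and $\lambda_4\in\{w_3,w_4\}$. In particular $v\not\preceq w$.*

*Proof.* Write $L=\Psi\Lambda\Psi^T$ with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_4)$. Let $x$ and $y$ be the first and last columns of $\Psi$. Put

$$h=(-x_4,0,0,x_1)^T,\qquad B^{(j)}=he_j^T-e_jh^T\quad(j=2,3).$$

Choose smooth functions $\chi_2,\chi_3\ge0$ of integral one, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Let $L_>$, $L_<$ and $L_0$ be the strictly upper, strictly lower and diagonal parts of $L$. Consider the equation

$$\dot\Psi=\big(p_2\chi_2B^{(2)}+p_3\chi_3B^{(3)}+\delta^2(L_>-L_<)\big)\Psi. \tag{4.2}$$

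Take an orthogonal initial value, smooth in $\delta$, with

$$x(0)=\frac{(1,\delta,\delta,1)^T}{\sqrt{2+2\delta^2}},\qquad y(0)=\frac{(-\delta,1,0,0)^T}{\sqrt{1+\delta^2}}.$$

Note that $B^{(j)}x=x_jh$. For $\delta=0$ the vector $x$ is therefore constant, and

$$y(1)=\cos p_2\,e_2+\sin p_2\,(\cos p_3\,h-\sin p_3\,e_3).$$

The first two coordinates of $y(1)$ are $-\sin p_2\cos p_3/\sqrt2$ and $\cos p_2$. They have a nondegenerate common zero at $p_2=p_3=\pi/2$. By the implicit function theorem, for small $\delta$ and for $\Lambda$ near $\operatorname{diag}(-1,0,0,0)$, we can choose $p_2,p_3$ near $\pi/2$ so that $y(1)\in\langle e_3,e_4\rangle$.

On $[0,1]$ we have, uniformly in $\Lambda$,

$$x_1,x_4=1/\sqrt2+O(\delta),\qquad x_2,x_3=\delta/\sqrt2+O(\delta^2).$$

Fix a small $\delta>0$. If $\Lambda$ is close enough to $\operatorname{diag}(-1,0,0,0)$, then $L$ is so close to $-xx^T$ that all its off-diagonal entries are negative on $[0,1]$. The entries of $B^{(j)}$ above the diagonal are nonpositive there. Hence $L$ solves (1.1) with time-dependent weights $\delta^2+\varphi_{ij}(t)$, where $\varphi_{ij}\ge0$ is smooth and supported in $(0,1)$.

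The entry $L_{11}$ is nondecreasing and has positive derivative on $[0,1]$. So each $\varphi_{ij}(t)$ can be written as a smooth nonnegative function of $L_{11}(t)$. This defines the required weights.

Outside $(0,1)$, the identity $Ly=\lambda_4y$ gives

$$\delta^{-2}\dot y=(2L_>+L_0-\lambda_4)y=(\lambda_4-L_0-2L_<)y.$$

The first matrix is upper triangular, so $y(t)\in\langle e_1,e_2\rangle$ for $t\le0$. The second is lower triangular, so $y(t)\in\langle e_3,e_4\rangle$ for $t\ge1$. Passing to the limits proves the claim. ∎

### 4.3 Example 3: Brockett's flow

Write $L=Q^T\Lambda Q$. Let $V_k$ be the span of the first $k$ columns of $Q$, and let $\pi_k$ be the orthogonal projection onto it. Equation (1.2) lifts to $\mathrm O(n)$ as

$$\dot Q=-Q[N,L]=\sum_{k<n}(\nu_k-\nu_{k+1})X_k,\qquad X_k=[\Lambda,\pi_k]Q. \tag{4.3}$$

During the construction we allow $N$ to have repeated entries.

Under $X_k$, a column $y\in V_k$ has velocity $(1-\pi_k)\Lambda y$, as in Oja's subspace flow [14]. A column $y\perp V_k$ has velocity $-\pi_k\Lambda y$. Thus $V_k$ moves by $e^{t\Lambda}$ and $V_k^\perp$ moves by $e^{-t\Lambda}$. The columns undergo *parallel transport*: the velocity of each is orthogonal to the moving subspace that contains it.

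Let $E=M\oplus P$ be an orthogonal sum, where $M$ and $P$ have orthonormal bases $e_1,\dots,e_5$ and $f_1,\dots,f_5$. For $q>2$ define

$$\Lambda_-e_i=(1-q^i)e_i,\quad \Lambda_-f_i=f_i,\qquad \Lambda_+e_i=-e_i,\quad \Lambda_+f_i=(q^i-1)f_i.$$

Both operators are negative on $M$ and positive on $P$. Our aim is to carry a line from $M$ to $P$ by parallel transport.

Take orthonormal vectors $a,a'\in M$ with $a\cdot e_1\ne0$, and a unit vector $b'\in P$. Put

$$u=\sin\phi\,a'+\cos\phi\,b',\qquad 0<\phi<\pi/2. \tag{4.4}$$

The planes $e^{-t\Lambda_-}\langle a,u\rangle$ converge exponentially to $\langle e_1,b'\rangle$ as $t\to-\infty$. Parallel transport from $-\infty$ to $0$ takes $\langle e_1\rangle$ to a line

$$\langle\cos\Theta\,a-\sin\Theta\,u\rangle.$$

The angle $\Theta=\Theta(a,a',\phi)\in\mathbb R/\pi\mathbb Z$ is smooth and does not depend on $b'$.

The next lemma obtains a right angle of rotation from four smaller rotations. The idea is the familiar one of turning a vector by successive projections, as in the quantum Zeno effect.

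**Lemma 4.3.** *For large $q$ there are $a,a'$ such that $\Theta(a,a',\pi/4)=\pi/2$ and the partial differential of $\Theta$ with respect to $a'$ is nonzero there.*

*Proof.* Span the plane by $x=\sum x_ie_i$ and $b'+\sum s_ix_ie_i$, where all $x_i>0$ and $s_1=0$. Up to a scalar factor, the flow fixes $b'$ and replaces $x_i$ by $x_i(t)=x_ie^{q^it}$. Put

$$m_i=x_i(t)^2,\qquad m=\sum m_i,\qquad \bar s=\frac1m\sum m_is_i,\qquad H=\sum m_i(s_i-\bar s)^2.$$

The moving plane has the orthonormal basis

$$a(t)=\frac{x(t)}{\sqrt m},\qquad u(t)=\frac{b'+\sum(s_i-\bar s)x_i(t)e_i}{\sqrt{1+H}}.$$

A vector $\cos\theta\,a-\sin\theta\,u$ is parallel exactly when $\dot\theta=\dot a\cdot u$. Therefore

$$\Theta=\int\frac{\sum_i(s_i-\bar s)\,dm_i}{2\sqrt{m(1+H)}},\qquad \cos\phi=(1+H)^{-1/2}\big|_{t=0}. \tag{4.5}$$

The integral is taken over the path $(m_1(t),\dots,m_5(t))$, $t\le0$.

Fix $x$ and let $q\to\infty$. Parametrize the path by $m$, so that each $m_i$ is nondecreasing and $1$-Lipschitz. Since

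$$m_{i+1}/x_{i+1}^2=(m_i/x_i^2)^q,$$

the path converges uniformly to a staircase. On it, first $m_1$ grows from $0$ to $x_1^2$, then $m_2$ grows to $x_2^2$, and so on.

The derivatives $dm_i/dm$ are bounded and converge weakly. The coefficients of the form in (4.5), and all their derivatives in $s$, are $O(m^{-1/2})$ locally uniformly in $s$. Hence $\Theta$ converges to the integral over the staircase, locally in $C^1$ as a function of $s$. The angle $\phi$ does not depend on $q$.

We now compute the staircase integral. Choose $x$ so that $x_1^2+\dots+x_i^2=\eta^{-2i}$, where $0<\eta<1$. The first edge contributes nothing. For $i\ge2$, let $m_*,\bar s_*,H_*$ be the values at the start of the $i$-th edge. Define $\beta_i\in(-\pi/2,\pi/2)$ by

$$\tan\beta_i=(s_i-\bar s_*)\sqrt{m_*/(1+H_*)}.$$

The map $(s_2,\dots,s_5)\mapsto(\beta_2,\dots,\beta_5)$ is a triangular diffeomorphism.

Along the $i$-th edge, $\rho=\sqrt{m_*/m}$ decreases from $1$ to $\eta$, and

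$$s_i-\bar s=(s_i-\bar s_*)\rho^2,\qquad H=H_*+m_*(s_i-\bar s_*)^2(1-\rho^2).$$

It follows that $1+H=(1+H_*)(1-\rho^2\sin^2\beta_i)/\cos^2\beta_i$. The form in (4.5) then equals $-d\arcsin(\rho\sin\beta_i)$. For the staircase we obtain

$$\Theta=\sum_{i=2}^5\big(\beta_i-\arcsin(\eta\sin\beta_i)\big),\qquad \cos\phi=\prod_{i=2}^5\frac{\cos\beta_i}{\sqrt{1-\eta^2\sin^2\beta_i}}.$$

At $\eta=0$ this becomes the map $\beta\mapsto(\sum\beta_i,\prod\cos\beta_i)$. It has rank two unless all the $\beta_i$ are equal.

Consider the segment from $(\frac\pi8,\frac\pi8,\frac\pi8,\frac\pi8)$ to $(\frac\pi4,\frac\pi4,0,0)$. The sum equals $\pi/2$ along it. The product passes from

$$\cos^4\frac\pi8=\frac{3+2\sqrt2}{8}>\frac1{\sqrt2}$$

to $1/2$. So the value $(\Theta,\phi)=(\pi/2,\pi/4)$ is attained at a point of rank two. This persists for a small $\eta>0$, and then for all large $q$.

At such a point, some variation of $s$ has $d\phi=0$ and $d\Theta\ne0$. It leaves $a$ fixed, which proves the last assertion. ∎

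We now assemble a connection from motions on separate time scales. The general method, that of transversal singular heteroclinic orbits, goes back to Fenichel [8] and Szmolyan [17].

**Proposition 4.4.** *For $n=20$ there is a nonempty open set of pairs $(N,\Lambda)$ with the following properties. The entries of $N$ decrease strictly. The spectrum is simple, with ten positive and ten negative eigenvalues. The flow (1.2) has a trajectory from some $v$ to some $w$ with*

$$r_v[9,0]=5,\qquad r_w[9,0]=4.$$

*Proof.* Fix $q$ as in Lemma 4.3.

*Step 1: a transversal intersection inside $E$.* Let $\mathcal F_0$ be the manifold of pairs $C\subset U\subset E$ with $\dim C=1$ and $\dim U=3$. Put $V_7=U^\perp$ and $V_9=C^\perp$. As in (4.3), the operators $\Lambda_\pm$ define fields $X_7^\pm$ and $X_9^\pm$ on $\mathcal F_0$. Define

$$Z_-=\{U=\langle e_1\rangle\oplus U',\ U'\subset P\},\qquad S_-=Z_-\cap\{C=\langle e_1\rangle\},$$

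$$Z_+=\{U=\langle f_1\rangle\oplus U',\ U'\subset M\},\qquad S_+=Z_+\cap\{C=\langle f_1\rangle\}.$$

The field $X_7^\pm$ vanishes on $Z_\pm$. This manifold is the full preimage of a fixed component of the flow $e^{-t\Lambda_\pm}$ on the Grassmannian of $3$-planes, so it is normally hyperbolic. The field $X_9^\pm$ is tangent to $Z_\pm$ and vanishes on $S_\pm$.

Put $\Sigma_-=\alpha^{-1}(S_-)$, using $X_7^-$, and $\Sigma_+=\omega^{-1}(S_+)$, using $X_7^+$. These are the graphs of smooth maps $U\mapsto C_\pm(U)$ over

$$\Omega_-=\{U: U\cap M\text{ is a line not orthogonal to }e_1\},$$

$$\Omega_+=\{U: U\cap P\text{ is a line not orthogonal to }f_1\}.$$

The sets $\Omega_-$ and $\Omega_+$ are open in orbits of the stabilizers of $M$ and $P$ in $\mathrm{GL}(E)$. The Lie algebras of these stabilizers span $\mathfrak{gl}(E)$. Hence $\Omega_-$ and $\Omega_+$ are transversal.

A point of $\Omega_-\cap\Omega_+$ has the form $U=\langle a,u,b\rangle$. Here $u$ is given by (4.4), and $b,b'\in P$ are orthonormal. The involution $\tau$ exchanging $e_i$ and $f_i$ satisfies $\tau\Lambda_-\tau=-\Lambda_+$. Therefore

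$$C_-=\langle\cos\theta_-\,a-\sin\theta_-\,u\rangle,\qquad \theta_-=\Theta(a,a',\phi),$$

$$C_+=\langle\cos\theta_+\,b-\sin\theta_+\,u\rangle,\qquad \theta_+=\Theta(\tau b,\tau b',\tfrac\pi2-\phi).$$

Take $a,a'$ from Lemma 4.3, and put $b=\tau a$, $b'=\tau a'$ and $\phi=\pi/4$. Then $C_-=C_+=\langle u\rangle$.

Work in the moving frame $(a,u,b)$. A variation of $a'$ turns $C_-$ towards $a$ and leaves $C_+$ fixed. A variation of $b'$ turns $C_+$ towards $b$ and leaves $C_-$ fixed. These two directions span the tangent plane to the space of lines in $U$. Together with the transversality of $\Omega_\pm$, this shows that $\Sigma_-$ and $\Sigma_+$ meet transversally.

Apply Proposition 3.3(b) to each of the two flows. For a small fixed $\delta>0$ we obtain submanifolds $\Sigma_\pm^\delta\subset\mathcal F_0$ which still meet transversally. Their trajectories under $X_7^\pm+\delta X_9^\pm$ converge to $S_\pm$ as $t\to\pm\infty$.

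*Step 2: passing from $\Lambda_-$ to $\Lambda_+$.* On $\mathbb R^{20}=E\oplus E$ take $\Lambda=\Lambda_-\oplus\Lambda_+$. Put $E_-=E\oplus0$ and $E_+=0\oplus E$. Let $\mathcal F$ be the manifold of flags $V_7\subset V_9\subset V_{10}$ in $\mathbb R^{20}$.

The submanifolds $\mathcal F_\pm=\{V_{10}=E_\pm\}$ are copies of $\mathcal F_0$ and consist of zeros of $X_{10}$. They are normally hyperbolic, because $\Lambda_-$ and $\Lambda_+$ have no common eigenvalue. The fields $X_7,X_9$ are tangent to them and restrict to $X_7^\pm,X_9^\pm$.

Let $V=\{(x,x):x\in E\}$. Each diagonal entry of $\Lambda_+$ exceeds the corresponding entry of $\Lambda_-$. Hence $e^{t\Lambda}V$ goes from $E_-$ to $E_+$. This motion consists of rotations in ten mutually orthogonal planes, so parallel transport along it is the map $(x,0)\mapsto(0,x)$.

In the Grassmannian of $10$-planes, $W^u(E_-)$ and $W^s(E_+)$ are orbits of opposite parabolic subgroups. They are therefore transversal. For the field $X_{10}$, the manifolds $\alpha^{-1}(\Sigma_-^\delta)$ and $\omega^{-1}(\Sigma_+^\delta)$ fibre over them by parallel transport. Their fibres over $V\cong E$ are $\Sigma_-^\delta$ and $\Sigma_+^\delta$. So they meet transversally in $\mathcal F$.

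Apply Proposition 3.3(b) again. For a small fixed $\varepsilon>0$, the field

$$X_{10}+\varepsilon(X_7+\delta X_9) \tag{4.6}$$

has a transversal intersection of $W^u(S_-)$ and $W^s(S_+)$. Here $S_\pm$ is regarded as a subset of $\mathcal F_\pm$.

*Step 3: separating the eigenvalues.* The field (4.6) has the form (4.3) for a matrix $N$ with nonincreasing entries. Lift the transversal intersection to $\mathrm O(20)$.

The preimages of $S_\pm$ are double cosets of permutation matrices by the orthogonal centralizers of $\Lambda$ and $N$. They consist of zeros of (4.3). At a permutation matrix with $L=D_v$, the linearization has eigenvalues $(\nu_i-\nu_j)(v_j-v_i)$. These vanish exactly in the directions tangent to the double coset. So both preimages are normally hyperbolic.

By Proposition 3.3(a), for all nearby $(N,\Lambda)$ there is a trajectory whose limit sets are close to these two preimages. In particular, this holds for a nonempty open set of pairs with strictly decreasing $N$ and simple $\Lambda$.

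On $S_-$, the space $V_9$ is the orthogonal complement of $e_1$ in $E_-$. So the leading $9\times9$ block of $L$ is nonsingular and has five positive eigenvalues. On $S_+$, the space $V_9$ is the orthogonal complement of $f_1$ in $E_+$. There the block is nonsingular and has four positive eigenvalues. Both conditions are open, which completes the proof. ∎

### 4.4 The general case

Let $g$ be the smallest gap between distinct eigenvalues. Let $\sigma$ be the difference between the largest and the smallest eigenvalue, and put $\gamma=g/\sigma$. For $1\le k<n$ set

$$c^{(k)}=\min_{i\le k<j}c_{ij}.$$

We call the weights *tame* if, for each $k$, at least one of the following conditions holds on all of $\mathcal O$:

$$|c_{ij}-c_{i'j}|\le\frac{2\gamma}{\sqrt n}\,c^{(k)}\qquad\text{for all }i,i'\le k<j, \tag{4.7}$$

$$|c_{ij}-c_{ij'}|\le\frac{2\gamma}{\sqrt n}\,c^{(k)}\qquad\text{for all }i\le k<j,j'. \tag{4.8}$$

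Weights of the form $d_j(L)$ or $d_i(L)$ are tame for every spectrum.

Along the Toda flow, the eigenvalues of the leading principal submatrices are monotone; see Lagarias [11]. Tame weights retain the part of this property that we need.

**Proposition 4.5.** *If the weights are tame and a trajectory goes from $v$ to $w$, then $v\preceq w$.*

*Proof.* Fix $k$ and the midpoint $\mu$ of a gap in the spectrum. Split the matrices after the $k$-th row and column:

$$L=\begin{pmatrix}L_1&K\\K^T&L_2\end{pmatrix},\qquad B=\begin{pmatrix}B_1&A\\-A^T&B_2\end{pmatrix}.$$

Then

$$\dot L_1=[B_1,L_1]+AK^T+KA^T,\qquad \dot L_2=[B_2,L_2]-A^TK-K^TA.$$

Assume (4.7). Suppose that $L_1y=\mu y$ at some time, with $|y|=1$, and put $z=K^Ty$. Since $(L-\mu)(y,0)^T=(0,z)^T$, we have $|z|\ge g/2$.

The matrix $K$ is unchanged when a scalar is subtracted from $L$, so its operator norm is at most $\sigma/2$. Its rank is at most $n/2$. Hence its Frobenius norm satisfies $\|K\|_F\le\frac\sigma2\sqrt{n/2}$.

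By (4.7), for $i\le k<j$ we can write $c_{ij}=d_j+\epsilon_{ij}$, with $d_j\ge c^{(k)}$ and $|\epsilon_{ij}|\le\gamma c^{(k)}/\sqrt n$. Therefore

$$
\begin{aligned}
\tfrac12\,y^T\dot L_1y&=\sum_{j>k}d_jz_j^2+\sum_{i\le k<j}\epsilon_{ij}\,y_iL_{ij}z_j\\
&\ge c^{(k)}|z|^2-\frac{\gamma c^{(k)}}{\sqrt n}\,\|K\|_F\,|z|\\
&\ge c^{(k)}\Big(1-\frac1{\sqrt2}\Big)|z|^2>0.
\end{aligned}
$$

Thus $\dot L_1$ is positive definite on $\ker(L_1-\mu)$. By first-order perturbation theory, an eigenvalue of $L_1$ that equals $\mu$ at some time is below $\mu$ just before and above $\mu$ just after. So the number of eigenvalues of $L_1$ above $\mu$ never decreases. The limits of $L_1$ do not have $\mu$ as an eigenvalue. It follows that $r_v[k,\mu]\le r_w[k,\mu]$.

Under (4.8), the same estimate with $z=Ky$ shows that the number of eigenvalues of $L_2$ above $\mu$ never increases. At diagonal matrices, the two counts add up to a constant. This gives the same inequality. ∎

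We can now state the main result.

**Theorem 4.6.** *Consider (1.1) on $\mathcal O\cong\mathrm{Fl}_I(\mathbb R)$, and let $v\ne w$ be two rearrangements of the spectrum.*

*(a) Let $v\prec w$. For arbitrary weights there is a regular trajectory from $v$ to $w$. The regular trajectories from $v$ to $w$ sweep out a manifold of dimension $l(w)-l(v)$. Given any chain from $v$ to $w$, one can choose such a trajectory passing arbitrarily close to all its elements.*

*(b) Suppose that the weights are tame, or that there is at most one inner eigenvalue. Then a trajectory from $v$ to $w$ exists if and only if $v\prec w$.*

*(c) The equivalence in (b) holds for all weights, all spectra of type $I$ and all pairs $v\ne w$ if and only if $I=(p,q)$ or $I=(p,1,q)$.*

*Proof.* (a) Refine the chain to a saturated one. By Proposition 4.1, consecutive elements are joined by regular trajectories. We glue them with the inclination lemma [15, Chapter 2, Section 7], as Hilgert does for linear flows in [9]. The lemma says that the forward images of a disc transversal to $W^s(u)$, of complementary dimension, contain discs converging in $C^1$ to any given compact disc in $W^u(u)$.

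Suppose that there are regular trajectories from $v$ to $u$ and from $u$ to $u'$. Choose a small such disc inside $W^u(v)$, through a point of the first trajectory. Its images at large times meet $W^s(u')$ transversally, close to a chosen point of the second trajectory. This gives a regular trajectory from $v$ to $u'$. By continuity, it can be made to follow any prescribed compact arcs of the two given trajectories as closely as we wish.

Induction along the chain proves the existence statements. By Proposition 3.1, the set of transversal intersection points is a manifold of dimension

$$(\dim\mathcal O-l(v))+l(w)-\dim\mathcal O=l(w)-l(v).$$

(b) One implication is (a). For tame weights, the other is Proposition 4.5.

Suppose instead that there is at most one inner eigenvalue. Take a sub-multiset of the spectrum of size $k$. Let $n_+$ count the copies of the largest eigenvalue in it, and let $n_0\in\{0,1\}$ count the inner eigenvalue. The multiset is determined by the integer $2n_++n_0$. Its sum increases strictly with this integer, and both $n_+$ and $n_++n_0$ are nondecreasing functions of it.

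Hence $T_k(D_v)\le T_k(D_w)$ implies $r_v[k,\mu]\le r_w[k,\mu]$ for all $\mu$. By (3.1), the first inequality holds for every $k$ whenever a trajectory goes from $v$ to $w$.

(c) The two listed types are exactly those with at most one inner eigenvalue, so (b) applies to them.

For any other $I$, choose a spectrum of type $I$ whose smallest eigenvalue is $-1$ and whose other eigenvalues are close to $0$. Apply Proposition 4.2 to the smallest eigenvalue, two inner ones and the largest one. Append the remaining eigenvalues as a constant diagonal block, and give the new pairs of indices weight $1$. In the resulting trajectory, the largest eigenvalue occurs among $v_1,v_2$ but not among $w_1,w_2$. So $v\not\preceq w$. ∎

For the Toda lattice, opposite Schubert cells are transversal, so every trajectory is regular. In that case parts (a) and (b) give the main theorem of [4].

Note that $w\prec v$ implies $F(D_w)<F(D_v)$. So if a trajectory goes from $v$ to $w$ and $v\not\preceq w$, its endpoints are incomparable.

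**Corollary 4.7.** *Brockett's flow (1.2) has the following properties.*

*(a) For every $N$ and every spectrum, each pair $v\prec w$ is joined by a regular trajectory.*

*(b) No other pairs are joined if, for $1\le k<n$,*

$$\sqrt n\,\min(\nu_1-\nu_k,\ \nu_{k+1}-\nu_n)\le2\gamma\,(\nu_k-\nu_{k+1}).$$

*This holds, for example, for $\nu_k=-\kappa^k$ with $\kappa\ge1+\sqrt n/(2\gamma)$.*

*(c) For every $n\ge21$ there is a nonempty open set of pairs $(N,\Lambda)$ for which the flow joins two incomparable points and is not Morse–Smale.*

*Proof.* Parts (a) and (b) follow from Theorem 4.6, because the displayed inequality is the tameness condition for $c_{ij}=\nu_i-\nu_j$.

For (c), start with the trajectory of Proposition 4.4. Insert a new index $*$ between positions $9$ and $10$. Give it an entry $\nu_*\in(\nu_{10},\nu_9)$, and an eigenvalue lying strictly between the negative and the positive old eigenvalues. Append $n-21$ further indices at the end, keeping $N$ strictly decreasing and the spectrum simple. These choices form an open set of parameters. The block diagonal extension of the trajectory solves (1.2), and its endpoints are still incomparable.

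Sign changes of the new coordinates commute with the flow and fix this trajectory pointwise. Along it, the variations of the entries $L_{*j}$ with $j$ an old index form an isotypic summand of the tangent space, of dimension $20$. The tangent spaces to the stable and unstable manifolds also split into isotypic summands. The dimensions of these summands can be read at the endpoints from (3.2).

At the initial point, the index $*$ forms $5+6=11$ inversions with old indices. So the unstable manifold has dimension $20-11=9$ in our summand. At the final point it forms $4+5=9$ such inversions, so the stable manifold also has dimension $9$ there. Since $9+9<20$, the trajectory is not regular. ∎

## 5 Further observations

The last construction can be repeated. Each index inserted like $*$ adds $11$ inversions with old indices to $v$ and only $9$ to $w$. Inversions among the new indices are the same at both ends. So for all sufficiently large $n$, on an open set of parameters, Brockett's flow has trajectories from $v$ to $w$ with $l(w)<l(v)$. Along nonconstant Toda trajectories the length always increases.

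Several questions remain open here. Theorem 4.6(a) gives the exact dimension of the regular part of the connecting set, and hence only a lower bound for the whole set. We do not know whether tame weights can have connecting sets of larger dimension. Tameness is a sufficient condition, and the sizes $20$ and $21$ are not claimed to be minimal. Finally, the counterexamples in Theorem 4.6(c) use nonconstant weights, so the corresponding list of multiplicities for constant weights may be longer.
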